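# Digit sums of very friable integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sums of digits in any number of pairwise multiplicatively independent bases are asymptotically Gaussian and independent on the integers $n\le x$ having no prime factor greater than $y$, for $y$ as small as $(\log\log x)^3$. There are then fewer than $\exp\{(\log\log x)^4\}$ such integers. The proof rests on a minor arc estimate for exponential sums over friable integers, valid in the same range. We deduce that every positive real number is a limit point of the ratio of two digit sums along integers of this kind.

**Keywords:** sum of digits, friable integers, exponential sums, central limit theorem, multiplicative independence.

**AMS Classification:** 11A63, 11N25, 11L07, 11K16.

## 1. Introduction and statement of results

Let $s_b(n)$ denote the sum of the digits of $n$ in base $b$. Senge and Straus [16] proved that $s_a(n)+s_b(n)\to\infty$ when $a$ and $b$ are multiplicatively independent, and Stewart [18] made this effective. Much more is expected. An integer composed of small primes, such as a power of 3, should have digits that look random, and independently so in different bases. The lower bounds known for all such integers $n$ have order at most $\log\log n$; see [18] and [4].

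Statistical results are available on large sets. Drmota [6] obtained the joint Gaussian law of the digit sums in two coprime bases. Müllner and Shubin [13] recently proved a local law in any number of pairwise coprime bases, for integers and for primes. La Bretèche, Stoll and Tenenbaum [3] showed that almost all members of certain sets defined in base $b$ are simply normal in base $a$, and deduced that $s_b(n)/s_a(n)$ is dense in $]0,\infty[$. Exact values of this ratio are treated in [17], [7] and [12]. All these arguments average over at least $x^c$ integers up to $x$.

We establish the joint Gaussian law on far thinner multiplicative sets. Let $S(x,y)$ be the set of $y$-friable integers $n\le x$, that is, those without a prime factor exceeding $y$, and let $\Psi(x,y)$ be its cardinality. We fix $K\ge1$ and work in the domain
$$(\log\log x)^3\le y\le(\log x)^K.\tag{1·1}$$
At its lower end, $\Psi(x,y)\le\exp\{(\log\log x)^4\}$ for large $x$.

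Let $v_b(n)$ be the largest $v$ such that $b^v\mid n$, and put
$$\ell_b(n):=\frac{\log n}{\log b}-v_b(n),\qquad X_b(n):=\frac{s_b(n)-\frac12(b-1)\ell_b(n)}{\sqrt{(b^2-1)(\log x)/(12\log b)}}.$$
Up to a bounded error, $\ell_b(n)$ is the number of digits of $n$ once its trailing zeros are removed.

**Theorem 1.1.** *Let $b_1,\dots,b_d\ge2$ be pairwise multiplicatively independent integers, and let $z_1,\dots,z_d\in\mathbb R$. As $x\to\infty$, uniformly in the domain (1·1),*
$$\frac{\#\{n\in S(x,y):X_{b_i}(n)\le z_i\ (1\le i\le d)\}}{\Psi(x,y)}\longrightarrow\prod_{1\le i\le d}\frac1{\sqrt{2\pi}}\int_{-\infty}^{z_i}\mathrm e^{-u^2/2}\,\mathrm du.$$

The main ingredient is the following estimate. We write $\mathrm e(u):=\mathrm e^{2\pi iu}$, let $\|u\|$ be the distance from $u$ to $\mathbb Z$, and put
$$Y:=\min(y,\log x),\qquad \eta:=Y^{-1/100}.$$

**Theorem 1.2.** *There is an absolute constant $c>0$ with the following property. Let $x$ be large in terms of $K$ and assume (1·1). If $\vartheta\in\mathbb R$ satisfies $\|q\vartheta\|>x^{-1+5\eta}$ for all integers $1\le q\le x^{3\eta}$, then*
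$$\sum_{n\in S(x,y)}\mathrm e(n\vartheta)\ll\Psi(x,y)\exp(-cY^{7/20}).$$

The minor arc bounds of Fouvry and Tenenbaum [9], Harper [10], and Drappeau and Shparlinski [5] are non-trivial only when $y\ge(\log x)^C$ for some $C>1$, so that $\Psi(x,y)$ exceeds a power of $x$. The sum-product estimates of [2] also concern sets of polynomial size.

Theorem 1.2 shows in addition that the density theorem of [3] persists among very friable integers.

**Corollary 1.3.** *Let $a,b\ge2$ be multiplicatively independent, and let $\tau>0$. There is an infinite sequence of integers $n$, all of whose prime factors are $\ll(\log\log n)^3$, along which $s_b(n)\sim\tau s_a(n)$.*

We have not optimized the exponents. Two natural goals remain beyond the method. It gives no local law, and so yields neither the parity of $s_b(n)$ nor exact equalities $s_a(n)=s_b(n)$. Nor does it reach bounded $y$. For $y=3$, the conclusion of Theorem 1.1 would imply that almost all powers of 3 are asymptotically simply normal in base 2, which is an open problem.

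We end with a word on the method. Vinogradov's bilinear estimate, applied to two very small factors of $n$, gives cancellation unless the cofactor $m$ brings $m\vartheta$ close to a rational with small denominator. The difficulty is to show that such $m$ are rare.

In the space of exponents $(v_p(m))_{p\le y}$, the integers for which $\|m\vartheta\|$ is small form disjoint simplices with the same orientation. Translates of a simplex can only be packed with exponentially small density, by Minkowski's symmetrization and the volume of the difference body [15]. Lemma 2.1 is an arithmetic form of this fact that handles all sizes at once. The passage to Theorem 1.1 uses moments, as in Bassily and Kátai [1], and unit equations, as in Philipp [14].

## 2. Proofs

### 2·1. A packing lemma

Put $\zeta(\alpha,y):=\prod_{p\le y}(1-p^{-\alpha})^{-1}$. Let $\vartheta\in\mathbb R$, and let $J,t\ge1$ be integers. Suppose that $n\in S(x,y)$ satisfies
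$$\|n\vartheta\|\le1/(5y^t).\tag{2·1}$$
Let $A$ be the integer nearest to $n\vartheta$, and write $A/n=r_n/q_n$ in lowest terms, so that $q_n\mid n$. We call a prime $p$ *active* for $n$ if $v_p(n)<(J+1)v_p(q_n)$.

**Lemma 2.1.** *Let $\alpha>0$ and $W\ge t$. Let $\mathcal A(\vartheta)$ be the set of $n\in S(x,y)$ that satisfy (2·1) and have at least $W$ active primes. Then*
$$\sum_{n\in\mathcal A(\vartheta)}n^{-\alpha}\le\Big(1+\frac{\log x}{\log2}\Big)\Big(\frac{Jt}W\Big)^t\zeta(\alpha,y).$$

*Proof.* Consider the pairs $(n,P)$ in which $n\in\mathcal A(\vartheta)$ and $P$ is a set of $t$ primes active for $n$. Each $n$ occurs in at least $(W/t)^t$ pairs. For $p\in P$, put
$$e_p:=1+\Big\lfloor\frac{v_p(n)-v_p(q_n)}J\Big\rfloor.$$
Since $p$ is active, $1\le e_p\le v_p(q_n)$. Define an integer $N$ by
$$v_p(N):=v_p(q_n)-e_p\quad(p\in P),\qquad v_p(N):=v_p(n)\quad(p\notin P),$$
and set $f:=\prod_{p\in P}p^{e_p}$. As $v_p(q_n)+e_p\le v_p(n)+1$, we have
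$$N\mid n,\qquad f\le x,\qquad q_n\mid Nf,\qquad Nf^2\le y^tn.\tag{2·2}$$

We claim that at most $J^t$ pairs share given values of $N$ and $\lfloor(\log f)/\log2\rfloor$. Let $(n,P)$ and $(n',P')$ be two of them. By (2·2), $Nff'$ is a common multiple of $q_n$ and $q_{n'}$, and it is less than $2y^t\min(n,n')$. Hence
$$Nff'\Big|\frac{r_n}{q_n}-\frac{r_{n'}}{q_{n'}}\Big|\le\frac{Nff'}{5y^t}\Big(\frac1n+\frac1{n'}\Big)<1.$$
The left side is an integer, so $q_n=q_{n'}$. Now $N$ and $q_n$ determine $P=\{p:v_p(N)<v_p(q_n)\}$, the numbers $e_p$, and $v_p(n)$ for $p\notin P$. There remain at most $J$ choices of $v_p(n)$ for each $p\in P$. This proves the claim.

Since $N$ is $y$-friable and $n^{-\alpha}\le N^{-\alpha}$, summing over all pairs gives the lemma. ∎

### 2·2. Exponential sums

From now on we assume (1·1), take $x$ large, and put
$$\mathcal L:=\log x,\qquad w:=Y^{7/20}.$$
Thus $\log y=Y^{o(1)}$ and $w/\log\mathcal L\to\infty$. We call a quantity *negligible* if it is $\ll\mathrm e^{-cw}$ for some absolute $c>0$. A negligible quantity remains so after multiplication by a fixed power of $\mathcal L$.

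Let $\alpha$ be the saddle point, defined by $\sum_{p\le y}(\log p)/(p^\alpha-1)=\mathcal L$. Theorems 1 and 2 of Hildebrand and Tenenbaum [11] give
$$\Psi(x,y)\gg\frac{x^\alpha\zeta(\alpha,y)}{\mathcal L},\qquad \alpha=\frac{\log(1+y/\mathcal L)}{\log y}\Big\{1+O\Big(\frac{\log\log y}{\log y}\Big)\Big\}.\tag{2·3}$$
In particular,
$$\alpha\mathcal L\ge Y^{1-o(1)},\qquad y^{1-\alpha}\ge Y^{1-o(1)}.\tag{2·4}$$

Let $\mathbb P$ be the probability giving mass $n^{-\alpha}/\zeta(\alpha,y)$ to each $y$-friable $n$. The valuations $v_p(n)$ are independent and geometric. They may therefore be realized as $\sum_{k\ge1}kN_{p,k}$, where the $N_{p,k}$ are independent Poisson variables with means $p^{-k\alpha}/k$.

Let $\mathcal P$ be the set of primes in $]y/2,y]$. By (2·4), $p^{-\alpha}\ge2w/|\mathcal P|$ for $p\in\mathcal P$. For these $p$ we may split off from $N_{p,1}$ two independent Poisson variables of mean $w/|\mathcal P|$. This yields a factorization into independent variables
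$$n=mh_1h_2.$$
Here $h_i$ is a product of $k_i$ primes drawn independently and uniformly from $\mathcal P$, and $k_i$ is Poisson with mean $w$. Since $\mathbb P(h_1h_2=1)=\mathrm e^{-2w}$,
$$\mathbb P(m=m_0)\le\mathrm e^{2w}m_0^{-\alpha}/\zeta(\alpha,y).\tag{2·5}$$

On the same space, let $\mathbb P^*$ be the probability with density
$$\frac{x^\alpha\zeta(\alpha,y)}{\Psi(x,y)}\,(n/x)^\alpha\mathbf 1_{n\le x}\ll\mathcal L\tag{2·6}$$
with respect to $\mathbb P$, and let $\mathbb E^*$ be the corresponding expectation. Under $\mathbb P^*$, the integer $n$ is uniform on $S(x,y)$. Every event negligible for $\mathbb P$ is negligible for $\mathbb P^*$.

We choose
$$J:=\lceil1/\eta\rceil,\qquad t:=\lceil1.25\,w\rceil,\qquad W:=Y^{0.95},\qquad Q:=Y^{0.72\,w}.$$
Outside a negligible event, the following hold:

(a) $0.99\,w\le k_1,k_2\le1.01\,w$;

(b) $\prod_{p\in P}p^{v_p(m)}\le x^\eta$ for every set $P$ of at most $W$ primes.

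Indeed, (a) is the usual Poisson tail bound. For (b), note that $m\mid n$ and that $p^{\alpha v_p(n)/2}$ has expectation $1+p^{-\alpha/2}\le2$ under $\mathbb P$. The probability that (b) fails is thus at most $(4y)^Wx^{-\alpha\eta/2}$, which is negligible by (2·4).

Under (a) we have $h_1h_2\le x^\eta$. Also $\mathbb P^*(n\le x^{1-\eta})\ll\mathcal Lx^{-\alpha\eta}$ by (2·6). Hence
$$\mathbb P^*(m<x^{1-2\eta})\ \text{ is negligible.}\tag{2·7}$$

We say that $m$ is *resonant* for $\vartheta$ if there are integers $r,q,D$ such that
$$1\le q\le x^{3\eta},\qquad1\le D\le Q,\qquad q\mid Dm,\qquad m\,|\vartheta-r/q|\le1.\tag{2·8}$$

**Proposition 2.2.** *Let $\vartheta\in\mathbb R$, and let $g$ be a function of modulus at most 1 that vanishes at all integers resonant for $\vartheta$. Then $\mathbb E^*\big(g(m)\mathrm e(n\vartheta)\big)$ is negligible, uniformly in $\vartheta$ and $g$.*

*Proof.* By Lemma 2.1 and (2·5), the $\mathbb P$-probability that $m\in\mathcal A(D\vartheta)$ for some $D\le Q$ is
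$$\ll\mathcal L\,\mathrm e^{2w}Q(Jt/W)^t=Y^{\{0.72-1.25\times0.59+o(1)\}w},$$
which is negligible. We may therefore fix $m,k_1,k_2$ satisfying (a) and (b), with $m\le x$ non-resonant and outside all the sets $\mathcal A(D\vartheta)$, $D\le Q$.

The weight $(n/x)^\alpha\mathbf 1_{n\le x}$ is an average of indicator functions of intervals. It is thus enough to show that
$$T:=\sum_{h_1h_2\in\mathcal I}\rho_1(h_1)\rho_2(h_2)\,\mathrm e(m\vartheta h_1h_2)$$
is negligible for every interval $\mathcal I$, where $\rho_i$ is the law of $h_i$ given $k_i$. This law is supported on $[1,H_i]$, with $H_i:=y^{k_i}\ge Q$, and
$$\sum_h\rho_i(h)^2\le\frac{k_i!}{|\mathcal P|^{k_i}}\le\frac{Y^{\{0.35+o(1)\}k_i}}{H_i}.\tag{2·9}$$

By Dirichlet's theorem, there are coprime integers $A,D$ with
$$1\le D\le H_1H_2/Q,\qquad|Dm\vartheta-A|\le Q/(H_1H_2)\le y^{-1.26\,w}.$$
Suppose that $D\le Q$. Then $m$ satisfies (2·1) for $D\vartheta$, and so has fewer than $W$ active primes. By (b) and the definition of an active prime, the reduced denominator of $A/m$ is at most $x^{1/(J+1)}x^\eta\le x^{2\eta}$. Since $Q\le x^\eta$, the reduced form $r/q$ of $A/(Dm)$ satisfies (2·8). This contradicts the choice of $m$.

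Hence $D>Q$. Apply the Cauchy–Schwarz inequality in $h_1$ and sum the resulting geometric series. This gives
$$|T|^2\ll\sum_h\rho_1(h)^2\sum_h\rho_2(h)^2\sum_{|l|\le H_2}\min\Big(H_1,\frac1{\|lm\vartheta\|}\Big).$$
As $|m\vartheta-A/D|\le D^{-2}$, Vinogradov's classical bound shows that the last sum is
$$\ll(H_2/D+1)(H_1+D\log2D)\ll H_1H_2\,Q^{-1}\log(H_1H_2).$$
With (2·9) and (a), we obtain $|T|^2\le Y^{\{0.707-0.72+o(1)\}w}$, which is negligible. ∎

*Proof of Theorem 1.2.* If some $m\ge x^{1-2\eta}$ were resonant, (2·8) would give $\|q\vartheta\|\le q/m\le x^{-1+5\eta}$, contrary to the hypothesis. Apply Proposition 2.2 to the indicator function of $m\ge x^{1-2\eta}$, and use (2·7). ∎

### 2·3. The Gaussian law

Implied constants may now depend on the bases. We first treat one base $b$, and reduce $s_b(n)$ to a trigonometric sum over positions far from both ends of the expansion.

Let $\langle u\rangle$ denote the fractional part of $u$, and put
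$$B(u):=\langle u\rangle-\tfrac12,\qquad B_G(u):=-\sum_{1\le|c|\le G}\frac{\mathrm e(cu)}{2\pi ic}.$$
The identity $s_b(n)=(b-1)\sum_{j\ge1}\langle n/b^j\rangle$ gives
$$s_b(n)-\tfrac12(b-1)\ell_b(n)=(b-1)\sum_{v_b(n)<j\le(\log n)/\log b}B(n/b^j)+O(1).\tag{2·10}$$

Set $H:=\mathcal L^4$ and $\Lambda:=\mathcal L^{2/5}$, and note that $w\log y=o(\Lambda)$. For $x^{1-2\eta}\le m\le x$, let $I(m)$ be the set of integers $j$ such that
$$v_b(m)+\Lambda\le j\le\frac{\log m}{\log b}-\Lambda.$$
For all other $m$, let $I(m)$ be empty.

**Lemma 2.3.** *Let $j\le j'$ and $c,c'$ be integers with $|c|,|c'|\le H$, and suppose that $\vartheta:=c/b^j+c'/b^{j'}\ne0$. Then $\mathbb E^*\big(\mathbf 1_{j,j'\in I(m)}\,\mathrm e(n\vartheta)\big)$ is negligible.*

*Proof.* By Proposition 2.2, it suffices to show that (2·8) is impossible when $j,j'\in I(m)$. Assume that it holds.

For at least one $U\in\{x^{1/27},x^{1/9},x^{1/3}\}$, neither $b^j$ nor $b^{j'}$ lies in $]U,U^3]$. Write $\vartheta=\vartheta_1+\vartheta_2$, where $\vartheta_1$ collects the terms in which the power of $b$ is at most $U$. Then $\vartheta_1$ has denominator at most $U$, and
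$$|\vartheta_1-r/q|\le2H/U^3+1/m<1/(qU).$$
So $\vartheta_1=r/q$, and therefore $m|\vartheta_2|\le1$. Since $\vartheta_2$ is an integer multiple of $b^{-j'}$ and $b^{j'}<m$, we get $\vartheta_2=0$. Consequently $Dm\vartheta\in\mathbb Z$.

Choose a prime $p\mid b$ with $v_p(m)<(v_b(m)+1)v_p(b)$, and consider the non-zero number $b^j\vartheta=c+c'b^{j-j'}$. If $c'\ne0$ and $2^{j'-j}>H$, its $p$-adic valuation is negative. Otherwise its numerator is at most $H^{O(1)}$ in absolute value. In both cases,
$$v_p(Dm\vartheta)\le O(\log QH)-(\Lambda-1)<0,$$
a contradiction. ∎

Take $c'=0$ in the lemma and majorize by a Fejér kernel. We obtain
$$\mathbb P^*\big(j\in I(m),\ \|n/b^j\|\le\mathcal L^{-2}\big)\ll\mathcal L^{-2}.$$
We also have $B(u)-B_H(u)\ll1/(H\|u\|)$. Moreover, under (a), the range of summation in (2·10) differs from a non-empty $I(m)$ by $O(\Lambda)$ indices. Hence, with $\mathbb P^*$-probability $1-o(1)$, the sum in (2·10) equals
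$$\sum_{j\in I(m)}B_H(n/b^j)+O(\Lambda).\tag{2·11}$$

Let $0\le G\le H$, and let $\mathcal J$ be any set of positive integers not exceeding $\mathcal L/\log b$. The frequency in Lemma 2.3 vanishes only if $c'=-cb^{j'-j}$. Expanding the square therefore gives
$$\mathbb E^*\Big|\sum_{j\in I(m)\cap\mathcal J}(B_H-B_G)(n/b^j)\Big|^2\ll1+\sum_{\substack{j,j'\in\mathcal J\\ j\le j'}}\ \sum_{|c|>G}\frac1{c^2b^{j'-j}}\ll1+\frac{|\mathcal J|}{G+1}.\tag{2·12}$$

Now fix $0<\varepsilon<\frac12$ and an integer $G\ge1$, and put
$$\mathcal J_b:=\{j:x^\varepsilon\le b^j\le x^{1-\varepsilon}\},\qquad Z_b:=\sum_{j\in\mathcal J_b}B_G(n/b^j).$$
By (b) and (2·7), $\mathcal J_b\subset I(m)$ with probability $1-o(1)$. Apply (2·12) to $\mathcal J_b$, and then to its complement with $G$ replaced by 0. We find that, with probability $1-o(1)$,
$$s_b(n)-\tfrac12(b-1)\ell_b(n)=(b-1)Z_b+R_b+O(\Lambda),\tag{2·13}$$
where
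$$\mathbb E^*R_b^2\ll1+(\varepsilon+1/G)\mathcal L$$
with a constant independent of $\varepsilon$ and $G$.

It remains to find the joint law of the $Z_{b_i}$. We use two results of Evertse [8, Theorems 1 and 2]. Let $\Sigma$ be a finite set of primes, and let $z^*$ denote the largest positive divisor of $z$ having no prime factor in $\Sigma$.

* **(E1)** Up to proportionality, the equation $z_1+\dots+z_k=0$ has only finitely many solutions in non-zero integers with all $z_i^*=1$ and no vanishing proper subsum.
* **(E2)** Let $\delta>0$. If $z_1,\dots,z_k$ are integers and no non-empty subsum vanishes, then
$$z_1^*\cdots z_k^*\,|z_1+\dots+z_k|\gg_{\Sigma,k,\delta}(\max|z_i|)^{1-\delta}.$$

Take for $\Sigma$ the primes dividing $G!\,b_1\cdots b_d$. Fix real numbers $\lambda_i$ and an integer $k\ge1$, and put $Z:=\sum_i\lambda_iZ_{b_i}$. In the moment computation, constants may depend on all these fixed parameters.

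The moment $\mathbb E^*Z^k$ is a linear combination, with bounded weights, of $O(\mathcal L^k)$ terms $\mathbb E^*\mathrm e(n\vartheta)$, where
$$\vartheta=\sum_{1\le\nu\le k}c_\nu b_{i_\nu}^{-j_\nu},\qquad1\le|c_\nu|\le G,\quad j_\nu\in\mathcal J_{b_{i_\nu}}.$$
Suppose that $\vartheta\ne0$. Delete a maximal vanishing subsum and clear the denominators, whose product is at most $x^k$. Then (E2), with $\delta$ small enough, gives
$$x^{-1+\varepsilon/2}\ll|\vartheta|\ll x^{-\varepsilon}.$$
Since $\eta\to0$, Theorem 1.2 applies. The total contribution of these terms is negligible.

Suppose next that $\vartheta=0$, and split the sum into minimal vanishing subsums. By (E1), each such subsum can be formed in $O(\mathcal L)$ ways. The tuples with fewer than $k/2$ subsums thus contribute $O(\mathcal L^{(k-1)/2})$.

Every remaining tuple splits into $k/2$ vanishing pairs. If it does so in two ways, the union of the two pairings has at most $k/2-1$ connected components. Each component admits $O(\mathcal L)$ choices, so these tuples are absorbed in the same error. Therefore
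$$\mathbb E^*Z^k=\mu_kV^{k/2}+O(\mathcal L^{(k-1)/2}),$$
where $\mu_k$ is the number of pairings of $k$ objects and $V$ is the weighted number of vanishing pairs.

By multiplicative independence, only $O(1)$ vanishing pairs involve two different bases. Hence
$$V=(1-2\varepsilon)\mathcal L\sum_{1\le i\le d}\frac{\lambda_i^2\sigma_G^2(b_i)}{\log b_i}+O(1),\qquad\sigma_G^2(b):=\sum_{l\in\mathbb Z}\int_0^1B_G(u)B_G(b^{|l|}u)\,\mathrm du.$$
The $\mu_k$ are the moments of the standard Gaussian law. By the method of moments and the Cramér–Wold theorem, the variables $Z_{b_i}/\sqrt{\mathcal L}$ converge jointly to independent centred Gaussian variables, with variances $(1-2\varepsilon)\sigma_G^2(b_i)/\log b_i$.

Finally, Parseval's formula gives
$$\lim_{G\to\infty}\sigma_G^2(b)=\frac1{12}\sum_{l\in\mathbb Z}b^{-|l|}=\frac{b+1}{12(b-1)}.$$
In (2·13), let $x\to\infty$, and then $G\to\infty$ and $\varepsilon\to0$. Since $\Lambda=o(\sqrt{\mathcal L})$, Theorem 1.1 follows. ∎

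### 2·4. The ratio of two digit sums

We now prove Corollary 1.3. Put $\tau_0:=(b-1)\log a/\{(a-1)\log b\}$. Exchanging $a$ and $b$ if necessary, we may assume that $\tau\le\tau_0$.

Take $y:=(\log\log x)^3$, fix $\kappa\ge0$, and put $k:=\lfloor\kappa\mathcal L\rfloor$. We consider the integers $b^kn$ with $n\in S(x,y)$. By (a), (b) and (2·7), almost all $n$ satisfy $\ell_b(n)\sim\mathcal L/\log b$. Theorem 1.1 then gives, for almost all $n$,
$$s_b(b^kn)=s_b(n)\sim\frac{b-1}{2\log b}\,\mathcal L.\tag{2·14}$$

Fix $\varepsilon>0$ and an integer $c\ne0$, and let $j$ satisfy
$$j\ge v_a(b^k)+\varepsilon\mathcal L,\qquad a^j\le b^kx^{1-\varepsilon}.\tag{2·15}$$
We check that $\vartheta:=cb^k/a^j$ meets the hypothesis of Theorem 1.2. Let $q\le x^{3\eta}$, and let $r$ be an integer nearest to $q\vartheta$. The first condition in (2·15) shows that $q\vartheta\ne r$. If $r=0$, the second gives $\|q\vartheta\|\ge x^{-1+\varepsilon}$. If $r\ne0$, apply (E2) to $cqb^k$ and $-ra^j$, with $\Sigma$ the set of primes dividing $ab$. Both integers are at most $x^{O(1)}$ in absolute value, so
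$$|cqr|\,|cqb^k-ra^j|\gg|r|a^jx^{-1/4}.$$
Thus $\|q\vartheta\|\gg x^{-1/2}$, as required.

By Theorem 1.2 and Weyl's criterion, $\langle b^kn/a^j\rangle$ is asymptotically equidistributed, uniformly for $j$ in the range (2·15). Cut this range into blocks of fixed length $G$. In each block, the sum of the base $a$ digits of $b^kn$ differs from $\frac12(a-1)G$ by $O(\sqrt G)$ on average over $n$.

The lowest $v_a(b^k)$ digits vanish, and $O(\varepsilon\mathcal L+G)$ further positions remain. Letting $x\to\infty$, then $G\to\infty$ and $\varepsilon\to0$, we obtain, for almost all $n$,
$$s_a(b^kn)\sim\frac{a-1}2\Big(\frac1{\log a}+\gamma\kappa\Big)\mathcal L,\qquad\gamma:=\frac{\log b}{\log a}-\min_{p\mid a}\frac{v_p(b)}{v_p(a)}.$$
Here $\gamma>0$, because $b$ is not a rational power of $a$.

Comparing with (2·14), the ratio $s_b(b^kn)/s_a(b^kn)$ tends to $\tau_0/(1+\gamma\kappa\log a)$ for almost all $n$. This equals $\tau$ for a suitable $\kappa$. For large $x$, the prime factors of $b^kn$ are at most $y$, and $y\sim(\log\log b^kn)^3$ for almost all $n$. The corollary follows. ∎

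## Bibliography

[1] N. L. Bassily & I. Kátai, Distribution of the values of $q$-additive functions on polynomial sequences, *Acta Math. Hungar.* **68** (1995), 353–361.

[2] J. Bourgain, A. A. Glibichuk & S. V. Konyagin, Estimates for the number of sums and products and for exponential sums in fields of prime order, *J. London Math. Soc.* **73** (2006), 380–398.

[3] R. de la Bretèche, T. Stoll & G. Tenenbaum, Somme des chiffres et changement de base, *Ann. Inst. Fourier* **69** (2019), 2507–2518.

[4] Y. Bugeaud & H. Kaneko, On the digital representation of smooth numbers, *Math. Proc. Cambridge Philos. Soc.* **165** (2018), 533–540.

[5] S. Drappeau & I. E. Shparlinski, Exponential sums over integers without large prime divisors, arXiv:2404.10278.

[6] M. Drmota, The joint distribution of $q$-additive functions, *Acta Arith.* **100** (2001), 17–39.

[7] M. Drmota & L. Spiegelhofer, The joint distribution of binary and ternary digit sums, arXiv:2501.00850.

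[8] J.-H. Evertse, On sums of $S$-units and linear recurrences, *Compositio Math.* **53** (1984), 225–244.

[9] É. Fouvry & G. Tenenbaum, Entiers sans grand facteur premier en progressions arithmétiques, *Proc. London Math. Soc.* **63** (1991), 449–494.

[10] A. J. Harper, Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers, *Compositio Math.* **152** (2016), 1121–1158.

[11] A. Hildebrand & G. Tenenbaum, On integers free of large prime factors, *Trans. Amer. Math. Soc.* **296** (1986), 265–290.

[12] P. Jelinek, Ratio of sum of digits functions in two bases, arXiv:2608.14241.

[13] C. Müllner & A. Shubin, Local theorem for primes in several bases, arXiv:2612.39654.

[14] W. Philipp, Empirical distribution functions and strong approximation theorems for dependent random variables. A problem of Baker in probabilistic number theory, *Trans. Amer. Math. Soc.* **345** (1994), 705–727.

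[15] C. A. Rogers & G. C. Shephard, The difference body of a convex body, *Arch. Math.* **8** (1957), 220–233.

[16] H. G. Senge & E. G. Straus, PV-numbers and sets of multiplicity, *Period. Math. Hungar.* **3** (1973), 93–100.

[17] L. Spiegelhofer, Collisions of digit sums in bases 2 and 3, *Israel J. Math.* **258** (2023), 475–502.

[18] C. L. Stewart, On the representation of an integer in two different bases, *J. reine angew. Math.* **319** (1980), 63–72.
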